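# Canonicity without Markovianity: Progressive Quenching of spins with delayed interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Progressive quenching (PQ) freezes the spins of a system one after another. Moslonka and Sekimoto showed that PQ conserves the canonical ensemble when the dynamics is Markovian and obeys detailed balance, and they concluded that both conditions are required. We prove that large mean-field ferromagnets need neither condition, except at the critical point. For any bounded interaction delay and any non-critical temperature, PQ at a fixed pace turns the nonequilibrium steady state of $N$ spins into the canonical ensemble, up to $O(N^{-1/2})$ in total variation. The same holds for general dense couplings at high temperature, with a different memory kernel on each link. At the critical point we derive the scaling limit of PQ and show that every nonzero delay destroys canonicity. In this limit we prove two effects previously seen only in simulations: PQ can compensate the delay, and slow PQ gives fluctuations larger than the canonical ones.

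## I. Introduction

A Markov process with detailed balance (DB) has a steady state that does not depend on its kinetic time constants. Interaction delays destroy this property, as studies of delayed Ising spins [1,2] and of coupled magnetic tunnel junctions [3] illustrate. The same issue arises in asynchronous Gibbs sampling, where the bias bounds of [4,5] grow with the number of updates made during one delay. Here that number will be proportional to the system size.

Progressive quenching (PQ) fixes each degree of freedom, in turn, at its current value. For globally coupled spins it has a hidden martingale and a canonical final ensemble [6–8]. Moslonka and Sekimoto [9] traced both facts to Markovianity and DB. They also simulated PQ of four and eight spins in the delayed model of Choi and Huberman [1], which has neither property. The delay weakened the spin correlations, while PQ restored them and could even overshoot the canonical level.

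In this paper we determine what PQ does to the delayed model when the number of spins is large. Away from criticality, PQ *creates* the canonical ensemble from a non-canonical one. At criticality it does so only if there is no delay.

Section II defines the models and recalls earlier results. Section III treats the non-critical case and Section IV the critical case. Section V summarizes. The proofs are in Appendices A–D.

## II. Models and previous results

### A. Model setup

We take $k_{\rm B}T$ as the unit of energy and the Glauber time $\varepsilon$ as the unit of time. There are $N$ spins $s_i=\pm1$, with fields $h_i$ and symmetric couplings $J_{ij}$, where $J_{ii}=0$. The canonical distribution is
$$P^{\rm can}(s)\propto\exp\Big(\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i\Big).$$
Spin $i$ feels the retarded field
$$H_i(t)=h_i+\sum_jJ_{ij}\int s_j\big((t-v)^-\big)\,\mu_{ij}(dv),\tag{1}$$
where the memory kernels $\mu_{ij}$ are probability measures on a fixed interval $[0,\tau]$, $\tau>0$. We allow $\mu_{ij}\ne\mu_{ji}$.

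Each spin has a Poisson clock of unit rate, whose rings carry independent uniform marks in $[0,1]$. At a ring, $s_i$ becomes $+1$ if the mark is below $\frac12(1+\tanh H_i)$, and $-1$ otherwise. The flipping rate is thus $\frac12(1-s_i\tanh H_i)$.

The dynamics has been running since $t=-\infty$. With positive probability, the rings in a window of length $\tau+1$ force all spins up during its last $\tau$ units of time. The process is therefore a well-defined function of the clocks and marks, and its steady state is unique.

PQ stops clock $i$ at a prescribed time $t_i$, with $0\le t_1\le\dots\le t_N$. We write $\sigma_i=s_i(t_i)$ and $M_k=\sigma_1+\dots+\sigma_k$, and denote the law of $(\sigma_1,\dots,\sigma_N)$ by $P^{\rm PQ}$. The *regular schedule* is $t_k=k\Delta$ with $\Delta>0$.

The *uniform model* has $J_{ij}=J/N$ for $i\neq j$, with $J>0$, $h_i=0$ and $\mu_{ij}=\mu$. For this model we put
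$$m(t)=\frac1N\sum_is_i(t),\qquad \bar m(t)=\int m(t-v)\,\mu(dv),\qquad a=\int v\,\mu(dv).$$
The Choi–Huberman model is the case $\mu=\delta_\tau$. Our $a$ and $\Delta$ are then the parameters $\tau/\varepsilon$ and $\Delta T/\varepsilon$ of [9].

Below, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $c,C$ are positive constants independent of $N$.

### B. Review of earlier results

*Canonicity.* Without delay, each single-spin update leaves $P^{\rm can}$ invariant. Hence, for every schedule [9],
$$P^{\rm PQ}=P^{\rm can}\qquad\text{if all }\mu_{ij}=\delta_0.\tag{2}$$

*Hidden martingale.* Under (2), the tower rule makes $m^{\rm eq}_k=\mathbb E^{\rm can}[\sigma_N|\sigma_1,\dots,\sigma_k]$ a martingale [9].

*Critical fluctuations.* At $J=1$, the canonical law of $N^{-3/4}M_N$ tends to that of a variable $X^{\rm can}$ with density proportional to $e^{-x^4/12}$ [10]. The undelayed magnetization follows a diffusion with cubic drift on the time scale $\sqrt N$; see [11]. Also, $\sqrt N$ is the size at which a group of equilibrium spins ceases to be nearly independent [12].

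## III. PQ in non-critical models

### A. Recovery of canonicity upon PQ

We characterize a schedule by the fraction of pairs of spins quenched within one Glauber time of each other:
$$\Omega=N^{-2}\,\#\{(k,l):|t_k-t_l|\le1\}.$$
Pairs with $k=l$ are counted, so $\Omega\ge1/N$. The regular schedule has $\Omega\le(1+2/\Delta)/N$.

**Theorem 1.** *Suppose that one of the following holds.*

(i) *$|J_{ij}|\le K/N$, $|h_i|\le K$ and $\sum_j|J_{ij}|\le\alpha<1$ for all $i$. The kernels and the schedule are arbitrary.*

(ii) *The model is uniform with $J>1$, and $t_N\le e^{cN}$ for a sufficiently small $c=c(J,\tau)$.*

*Then*
$$\|P^{\rm PQ}-P^{\rm can}\|_{\rm TV}\le C\sqrt\Omega,\tag{3}$$
*where $C$ depends only on $(K,\alpha,\tau)$ or on $(J,\tau)$, respectively.*

The two cases are proved in Appendices A and B. The bound concerns the joint law of all $N$ spins, and the delay need not be small.

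The free spins need not relax between two quenches either. For the regular schedule, the right side of (3) tends to zero as soon as the total duration $N\Delta$ diverges with $N$.

The effect is due to the quenching. In the uniform model with $J<1$ and $a>0$, the steady state itself stays at a positive distance from $P^{\rm can}$ as $N\to\infty$ (Appendix A.4).

*Relation to the martingale.* Testing (3) against functions of $\sigma_1,\dots,\sigma_k$ multiplied by $m_l^{\rm eq}-m_k^{\rm eq}$ gives, for all $l\ge k$,
$$\mathbb E^{\rm PQ}\big|\,\mathbb E^{\rm PQ}[m_l^{\rm eq}|\sigma_1,\dots,\sigma_k]-m_k^{\rm eq}\big|\le C\sqrt\Omega .$$
The hidden martingale is thus recovered without Markovianity or DB.

### B. Mechanism

The quenched spins exert a static field, which a delay does not alter. The free spins add fluctuations of order $N^{-1/2}$, whose statistics do depend on the delay. These fluctuations are short-lived, so they correlate only spins quenched at nearly the same time. Each such pair has a correlation of order $1/N$ and contributes $O(N^{-2})$ to the relative entropy. The total is $O(\Omega)$.

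## IV. PQ in the critical model

We now take the uniform model with $J=1$ and the regular schedule. The relaxation time is of order $\sqrt N$. So is the number of quenched spins needed to polarize the system. The two time scales of Sec. III B therefore merge.

### A. Scaling limit and loss of canonicity

Put $b=1+a$ and $\gamma=\Delta/b$. Consider
$$dX_\theta=\gamma\Big(Y_\theta-\theta X_\theta-\tfrac13X_\theta^3\Big)d\theta+\sqrt{2\gamma/b}\;dW_\theta,\qquad dY_\theta=X_\theta\,d\theta+dB_\theta .\tag{4}$$
Here $W$ and $B$ are Brownian motions, $Y_0=0$, and $X_0$ has density proportional to $e^{-bx^4/12}$. The variables $W,B,X_0$ are independent.

**Theorem 2.** *Fix $\mu$ and $\Delta>0$, and let $N\to\infty$.*

(i) *The process $\big(N^{1/4}m(\theta\Delta\sqrt N),\,N^{-1/4}M_{\lfloor\theta\sqrt N\rfloor}\big)$ converges to $(X_\theta,Y_\theta)$ in finite-dimensional distributions.*

(ii) *The limit $X_\infty=\lim_{\theta\to\infty}X_\theta$ exists in $L^2$. The final magnetization $N^{-3/4}M_N$ converges to $X_\infty$ in law, with convergence of second moments.*

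(iii) *If $a>0$, then $\liminf_N\|P^{\rm PQ}-P^{\rm can}\|_{\rm TV}>0$.*

The proof is in Appendix C. Together, the two theorems classify all temperatures of the Choi–Huberman ferromagnet. For any fixed $a>0$ and $\Delta>0$,
$$\|P^{\rm PQ}-P^{\rm can}\|_{\rm TV}\to0\quad\Longleftrightarrow\quad J\ne1.\tag{5}$$

### B. Compensation and super-canonical fluctuations

The standardized second moment plotted in [9] has the limit
$$R(a,\Delta)=\lim_{N\to\infty}\frac{\mathbb E^{\rm PQ}[M_N^2]}{\mathbb E^{\rm can}[M_N^2]}=\frac{\mathbb E[X_\infty^2]}{\mathbb E[(X^{\rm can})^2]} .$$
To describe slow quenching, let $m_b(\theta,y)$ be the mean of the density proportional to $e^{-bU}$, where
$$U(x)=\tfrac1{12}x^4+\tfrac12\theta x^2-yx.$$
Let $\hat Y$ solve
$$d\hat Y_\theta=m_b(\theta,\hat Y_\theta)\,d\theta+dB_\theta,\qquad \hat Y_0=0.\tag{6}$$

**Theorem 3.**

(i) *$R(a,\Delta)$ is continuous in $\Delta$ and tends to $(1+a)^{-1/2}$ as $\Delta\to0$.*

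(ii) *As $\Delta\to\infty$, $X_\infty$ converges in $L^2$ to $\hat X_b$, the $L^2$ limit of $\hat Y_\theta/\theta$ as $\theta\to\infty$.*

(iii) *$\hat X_1$ has the law of $X^{\rm can}$. For $b'>b\ge1$ there is a coupling in which $|\hat X_{b'}|>|\hat X_b|$ almost surely.*

*Consequently $R(a,\infty)$ is strictly increasing in $a$. For every $a>0$ we have $R(a,0^+)<1<R(a,\infty)$, and $R(a,\Delta)=1$ for some finite $\Delta>0$.*

The proof is in Appendix D. The delay acts on the critical mode like a cooling by the factor $b$. This narrows the steady state, but it also strengthens the response to the field of the quenched spins. The sampling noise $B$ of that field is not cooled, so slow PQ amplifies it beyond the canonical level.

*Relation to the martingale.* Let $\kappa_n$ be the cumulants of the density proportional to $e^{-bU}$. Then $\partial_ym_b=b\kappa_2$, $\partial_y^2m_b=b^2\kappa_3$ and $\partial_\theta m_b=-\frac b2(\kappa_3+2m_b\kappa_2)$. Along (6), Itô's formula gives
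$$dm_b=(1+a)\,\kappa_2\,dB+\tfrac12\,a(1+a)\,\kappa_3\,d\theta .$$
The martingale property of the mean free spin is thus broken by the product of the delay and the non-Gaussianity.

## V. Summary and remarks

Markovianity and DB give exact canonicity at every size [9]. We have shown that, away from criticality, PQ reaches the canonical ensemble without them as $N\to\infty$. At the critical point the memory survives through the single number $a$. There it produces a compensation point and a super-canonical regime, as observed in small systems in [9].

We do not claim exact canonicity at finite $N$ in the presence of a delay. We have not proved that the rate in (3) is optimal, or that the compensation point is unique.

## Appendix A: Details of the high-temperature case

For later use we replace $\tanh$ by a function $f$ satisfying
$$|f|\le1-\tfrac1K,\quad |f'|\le1,\quad|f''|\le K,\quad |J_{ij}|\le \tfrac KN,\quad\|f'\|_\infty\sum_j|J_{ij}|\le\alpha<1 .\tag{A1}$$
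We construct a law $P^{\rm mf}$, *independent of the kernels*, such that
$$\|P^{\rm PQ}-P^{\rm mf}\|_{\rm TV}\le C\sqrt\Omega.\tag{A2}$$
In case (i) the fields are bounded, so (A1) holds after enlarging $K$ and modifying $\tanh$ outside their range. Applying (A2) to the given kernels and to $\delta_0$, and using (2), then proves Theorem 1(i).

We need an inequality of Halanay type. Fix $\lambda\in(0,\frac14]$ with $\alpha e^{\lambda\tau}<1-\lambda$. Suppose that bounded functions $z,F\ge0$ satisfy, up to some time,
$$z(t)\le\alpha\sup_{0\le v\le\tau}\int_0^\infty e^{-w}z(t-v-w)\,dw+F(t).\tag{A3}$$
Multiplying by $e^{\lambda t}$ and taking the supremum over the past gives
$$z(t)\le C\sup_{s\le t}e^{-\lambda(t-s)}F(s).\tag{A4}$$

### 1. The reference law

Let $r_i$ be the last ring of clock $i$ before $t_i$. The differences $t_i-r_i$ are independent unit exponentials. Given $r=(r_i)$, clock $i$ is Poissonian before $r_i$, and $\sigma_i$ is drawn at time $r_i$ with mean $f(H_i(r_i))$.

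We condition on $r$ and relabel the spins so that $r_1<\dots<r_N$. Let $\mathcal G_l$ be the $\sigma$-field generated by $\sigma_1,\dots,\sigma_l$. By contraction, there is a unique vector $x^{(l)}$ with
$$x_j^{(l)}=\sigma_j\quad(j\le l),\qquad x_j^{(l)}=f\Big(h_j+\sum_iJ_{ji}x_i^{(l)}\Big)\quad(j>l).$$
Let $P_r^{\rm mf}$ be the law that draws $\sigma_1,\sigma_2,\dots$ successively with conditional means $x_l^{(l-1)}$. Its average over $r$, in the original labels, is $P^{\rm mf}$.

Regard $x^{(l)}$ as a function of the value $y\in[-1,1]$ assigned to spin $l$. At $y=x_l^{(l-1)}$ it equals $x^{(l-1)}$; this is the mean-field compensation noticed in [6]. Differentiating the fixed-point equation gives $|\partial_yx_j^{(l)}|\le C/N$ and $|\partial_y^2x_j^{(l)}|\le C/N^2$ for $j>l$. Hence
$$x^{(l)}-x^{(l-1)}=V^{(l)}\big(\sigma_l-x_l^{(l-1)}\big)+O(1/N),\tag{A5}$$
where $V^{(l)}$ is $\mathcal G_{l-1}$-measurable, $\sum_j|V^{(l)}_j|\le C$, and the error is measured in the $\ell^1$ norm.

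### 2. Fluctuations of the fields

We use left-continuous versions of all processes. Put $x(t)=x^{(l)}$ for $r_l<t\le r_{l+1}$, with $r_0=-\infty$, and
$$\hat H_i(t)=h_i+\sum_jJ_{ij}x_j(t),\qquad D_i=H_i-\hat H_i .$$
The difference $e_j=s_j-x_j$ vanishes after $r_j$. Before $r_j$ it obeys
$$de_j=\big[-e_j+f(H_j)-f(\hat H_j)\big]dt+dn_j-dx_j,$$
where the martingale $n_j$ jumps by at most 2, and only at the rings of clock $j$. Integrating and inserting in (1), we get
$$D_i(t)=\sum_j\int\Gamma_{ij}(t,s)\big[f(H_j(s))-f(\hat H_j(s))\big]ds+\xi_i(t)+\zeta_i(t),\tag{A6}$$
with
$$\Gamma_{ij}(t,s)=J_{ij}\int\mathbf 1_{\{s<t-v\le r_j\}}\,e^{-(t-v-s)}\mu_{ij}(dv),\qquad\xi_i(t)=\sum_j\int\Gamma_{ij}(t,s)\,dn_j(s),$$
$$\zeta_i(t)=-\sum_j\int\Big[\Gamma_{ij}(t,s)+J_{ij}\,\mu_{ij}\{v:t-v\le s<t\}\Big]dx_j(s).$$
Both integration kernels are deterministic, vanish for $s\ge t$, and are bounded by $CN^{-1}e^{-(t-s)}$.

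Let $\xi_i^s(t)$ be the part of $\xi_i(t)$ coming from times before $s$. Burkholder's inequality gives
$$\|\xi_i^s(t)\|_4\le CN^{-1/2}e^{-(t-s)_+}.\tag{A7}$$
By (A5),
$$\zeta_i(t)=\sum_{l:\,r_l<t}c_l\big(\sigma_l-x_l^{(l-1)}\big)+O(1/N),$$
where $c_l$ is $\mathcal G_{l-1}$-measurable and $|c_l|\le CN^{-1}e^{-(t-r_l)}$. Now $\sigma_l-x_l^{(l-1)}$ is the martingale difference $\sigma_l-f(H_l(r_l))$ plus a term bounded by $|D_l(r_l)|$. Therefore
$$\|\zeta_i(t)\|_4\le\frac CN\Big[1+\Big(\sum_{r_l<t}e^{-(t-r_l)}\Big)^{1/2}+\sum_{r_l<t}e^{-(t-r_l)}\|D_l(r_l)\|_4\Big].\tag{A8}$$
Thus $S(t)=\sup_{s\le t}\max_i\|D_i(s)\|_4$ satisfies
$$S(t)\le\alpha S(t)+CN^{-1/2}+\frac CN\sum_{r_l<t}S(r_l).$$
The sum has at most $N$ terms, so the discrete Gronwall inequality yields
$$\|D_i(t)\|_4\le CN^{-1/2}.\tag{A9}$$

### 3. Conditioning on the quenched spins

Fix $k$, take $t\le r_k$, and define the seminorm $\|Z\|_*=\|\mathbb E[Z|\mathcal G_{k-1}]\|_2$. Put $p_l=\mathbb E[\sigma_l|\mathcal G_{l-1}]$.

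The noise after $r_l$ has zero mean given the past, and $\sigma_l$ is binary. Hence
$$\mathbb E[\xi_i(t)|\mathcal G_l]-\mathbb E[\xi_i(t)|\mathcal G_{l-1}]=\frac{\sigma_l-p_l}{1-p_l^2}\,{\rm Cov}\big(\xi_i^{r_l}(t),\sigma_l\,\big|\,\mathcal G_{l-1}\big).$$
In the covariance we may replace $\sigma_l$ by its mean given the full past, $f(H_l(r_l))$. We may then subtract the $\mathcal G_{l-1}$-measurable quantity $f(\hat H_l(r_l))$. By (A7) and (A9), the increment has $L^2$ norm at most $CN^{-1}e^{-(t-r_l)_+}$.

These increments are orthogonal, and $\mathbb E\,\xi_i(t)=0$. For $\zeta_i$ we insert (A9) in (A8) and use that the sum of exponentials is at most $N$. This gives
$$\|\xi_i(t)\|_*+\|\zeta_i(t)\|_*\le F(t):=\frac CN\Big(\sum_{l\le k}e^{-(t-r_l)_+}\Big)^{1/2}.$$
For $s\le r_k$ the field $\hat H_j(s)$ is $\mathcal G_{k-1}$-measurable. Taylor's formula and (A9) then give
$$\|f(H_j(s))-f(\hat H_j(s))\|_*\le\|f'\|_\infty\|D_j(s)\|_*+C/N .$$
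By (A6), $z=\max_i\|D_i\|_*$ satisfies (A3), after enlarging the constant in $F$. From (A4) we obtain
$$\mathbb E\big(p_k-x_k^{(k-1)}\big)^2\le\frac C{N^2}\sum_{l\le k}e^{-2\lambda(r_k-r_l)}.$$

The relative entropy between spins of means $p$ and $x$ is at most $(p-x)^2/(1-x^2)$. The chain rule therefore gives
$$D_{\rm KL}(P_r^{\rm PQ}\|P_r^{\rm mf})\le CN^{-2}\sum_{k,l}e^{-2\lambda|r_k-r_l|}.$$
We now restore the original labels and average over $r$, using $\mathbb E\,e^{-2\lambda|r_k-r_l|}\le4e^{-2\lambda|t_k-t_l|}$. If $\nu_j$ quenching times lie in $[j,j+1)$, then
$$\sum_{k,l}e^{-2\lambda|t_k-t_l|}\le C\sum_j\nu_j^2\le CN^2\Omega.$$
Pinsker's and Jensen's inequalities give (A2). ∎

### 4. The steady state is not canonical

Take the unquenched uniform model with $J<1$, and put $Z=\sqrt N\,m$ and $\bar Z=\sqrt N\,\bar m$. The argument of A.2, with $x=0$, bounds $\|\bar Z\|_4$, and the equation for $e_j$ then bounds $\|Z\|_4$.

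The drift of $Z$ is $-Z+J\bar Z+o(1)$ in $L^2$, and its noise intensity tends to 2. Stationarity of $\mathbb EZ^2$ gives
$$(1-J)\,\mathbb EZ^2=1-J\chi_N+o(1),\qquad\chi_N=\tfrac12\int\mathbb E\big[Z(0)-Z(-v)\big]^2\mu(dv).$$
Suppose that $\chi_N\to0$ along a subsequence. Then $\|Z-\bar Z\|_2\to0$, so $\mathbb E[Z(0)Z(-v)]\to e^{-(1-J)v}/(1-J)$. For $a>0$ this contradicts $\chi_N\to0$.

The variance therefore stays strictly below its canonical limit, which corresponds to $\chi_N=0$. Since the fourth moments are bounded, the total variation distance stays positive.

## Appendix B: Details of the ordered phase

Let $m_*>0$ solve $m_*=\tanh(Jm_*)$. Choose a small $\ell>0$ and $\alpha<1$ such that $J\,{\rm sech}^2(Jz)\le\alpha$ for $|z-m_*|\le3\ell$. Put $I=[m_*-\ell,m_*+\ell]$.

We say that the system is *trapped* at time $t_0$ if $m\in I$ throughout $[t_0-\tau,t_0]$ and $|m(t_0)-m_*|\le\alpha\ell$, or if the same holds for $-m$.

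### 1. Leaving a phase

Suppose that the system is trapped in $I$ at a time $t_0\le-N$. As long as $m\in I$, every update has a mean between the two values $m_*\pm(\alpha\ell+C/N)$. The spins are then sandwiched between two systems of independent spins, which use these two means and the same initial values, clocks, marks and quenching times.

The expected magnetizations of both systems stay within $\alpha\ell+C/N$ of $m_*$. Indeed, all initial spins carry the same weight up to time 0, and a weight at most $e^{-N}$ afterwards.

Apply Hoeffding's inequality on a time grid of small fixed mesh, and a Poisson tail bound to the number of rings in each cell. A union bound gives $c_1>0$ such that, for large $N$, $m$ stays in $I$ for a time $e^{c_1N}$ with probability at least $1-e^{-c_1N}$.

### 2. Entering a phase

We show that there is a time $T$ after which the unquenched system is trapped with probability at least $e^{-c_1N/4}$, whatever its history. The comparison with time shifts used below is a familiar device for monotone dynamical systems [13].

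For small $\eta\ge0$, let $z^\eta$ solve
$$\dot z=-z+\tanh(J\bar z)+\eta\qquad(t\ge0),$$
starting from the given history of $m$. This equation preserves order, and $z^0$ is 2-Lipschitz for $t\ge0$. For $\eta>0$ we claim that
$$z^\eta(t)\ge z^0(t+s)\quad\text{for }0\le s\le n\eta/4\text{ and }t\ge n(\tau+1)-\tau .$$
For $n=0$ this is order preservation. If it holds for $n$, the difference $d$ of the two sides obeys $\dot d\ge-d+\eta$ after time $n(\tau+1)$. From one time unit later on, $d\ge\eta/2$. The Lipschitz bound then gives the claim for $n+1$.

Take $n=\lceil4\tau/\eta\rceil$ and $T_1=(n+1)(\tau+1)\le C/\eta$. The bound $d\ge\eta/2$, with $s=T_1-t$, shows that
$$z^\eta(t)\ge z^0(T_1)+\eta/2\quad\text{for all }t\in[T_1-\tau,T_1].$$
By spin reversal we may assume $z^0(T_1)\ge0$. We switch the forcing off at $T_1$. The solution then lies between those started from the constant histories $\eta/2$ and $1$, and both converge monotonically to $m_*$. So for some $T=T(\eta)$ it is within $\alpha\ell/2$ of $m_*$ on $[T-\tau,T]$.

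Now add $\eta$ to the mean of every spin update during $[0,T_1]$. By the Doob and Gronwall inequalities, the forced magnetization follows the solution above, uniformly in the history. It is trapped at $T$ with probability at least $1/2$ for large $N$.

The forced path law $P'$ has relative entropy at most $C\eta^2NT_1\le C\eta N$ with respect to the true path law $P$. For any event $E$,
$$\ln P(E)\ge-\frac{D_{\rm KL}(P'\|P)+\ln2}{P'(E)}.$$
Choosing $\eta$ small proves the assertion.

### 3. Reduction to Appendix A

Make successive attempts of duration $T$ between the times $-e^{c_1N/2}$ and $-N$. By B.2, one of them succeeds except with probability $O(e^{-N})$. If $t_N\le e^{c_1N/2}$, then B.1 shows that $m$ stays in $I$, or in $-I$, throughout $[-N-\tau,t_N]$, except with probability $O(e^{-cN})$. By symmetry, the two events $m(-N)\in\pm I$ have probability $\frac12-O(e^{-cN})$ each.

Choose $f_+$ satisfying (A1) and equal to $\tanh H$ for $|H/J-m_*|\le2\ell$. Put $f_-(H)=-f_+(-H)$. Outside the exceptional event, the process after time $-N$ coincides with the $f_\pm$ dynamics started from the same history.

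Couple the latter to an $f_\pm$ process with independent clocks and marks before $-N$, and the same ones afterwards. For $t\le0$, the largest single-spin disagreement probability satisfies (A3) with $F(t)=e^{-(t+N)_+}$. By (A4) it is at most $Ce^{-\lambda(t+N)}$. Counting the disagreements at time $-\tau$ and the disagreeing updates in $[-\tau,0]$, we find that the two processes agree on $[-\tau,0]$ except with probability $CNe^{-\lambda N}$. They then agree forever.

Equation (A2) now gives
$$\big\|P^{\rm PQ}-\tfrac12(P_+^{\rm mf}+P_-^{\rm mf})\big\|_{\rm TV}\le C\sqrt\Omega+Ce^{-cN}.$$
This also holds for the kernel $\delta_0$. With (2) and $\Omega\ge1/N$, Theorem 1(ii) follows. ∎

## Appendix C: Derivation of the critical limit

By permutation symmetry, we may quench a uniformly chosen free spin at each step. Put $u=k/N$ when $k$ spins have been quenched. Then
$$dm=\big[M_k/N-m+(1-u)\tanh\bar m+O(1/N)\big]dt+dn,\tag{C1}$$
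$$\mathbb E[\sigma_{k+1}|\text{past}]=\frac{m(t_{k+1})-M_k/N}{1-u}.\tag{C2}$$
The martingale $n$ has jumps $\pm2/N$, and
$$\frac{d\langle n\rangle}{dt}=\frac2N\big[1-u+O(|\bar m|+1/N)\big].$$
Let $g(v)=\mu((v,\tau])$, so that $\int_0^\tau g=a$. With a bar denoting the $\mu$-average over the past, any bounded function $F$ satisfies
$$\frac d{dt}\int_0^\tau g(v)F(t-v)\,dv=F(t)-\bar F(t).\tag{C3}$$

### 1. Moments in the early stage

In C.1 and C.2 we take $t\le\Theta\Delta\sqrt N$, and constants may depend on $\Theta$, $\Delta$ and $p$. For even $p$, Young's inequality and (C1), (C3) give
$$\frac d{dt}\mathbb E\Big[m^p+\int g(v)\,m(t-v)^pdv\Big]\le\mathbb E\Big[\tanh^p\bar m-\overline{m^p}+\frac pN|m|^{p-1}|M_k|+\frac CN\Big(|m|+\frac1N\Big)^{p-2}\Big].\tag{C4}$$
In the steady state the left side and $M_k$ vanish. Since $\tanh^pz\le z^p-cz^{p+2}$ on $[-1,1]$,
$$\big(\mathbb Em^p-\mathbb E\bar m^p\big)+c\,\mathbb E\bar m^{p+2}\le\frac CN\,\mathbb E\Big(|m|+\frac1N\Big)^{p-2}.$$
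The first bracket is nonnegative by Jensen's inequality. Induction on $p=2,4,\dots$ gives $\|m\|_p\le CN^{-1/4}$ in the steady state.

For positive times we drop the nonpositive term $\tanh^p\bar m-\overline{m^p}$ from (C4). Equation (C2) and Burkholder's inequality give
$$\|M_k\|_p\le C\sqrt k+2\sum_{l\le k}\|m(t_l)\|_p+2k^2/N.$$
Hence $S(\theta)=1+N^{1/4}\sup_{t\le\theta\Delta\sqrt N}\|m(t)\|_p$ satisfies $S(\theta)^p\le C+C\int_0^\theta S^p$. By Gronwall's inequality,
$$\|m(t)\|_p\le CN^{-1/4},\qquad\|M_k\|_p\le CN^{1/4}.\tag{C5}$$

### 2. The slow variable

Put $w(t)=m(t)+\int g(v)\,m(t-v)\,dv$. By (C3),
$$dw=\big[M_k/N-u\tanh\bar m-(\bar m-\tanh\bar m)+O(1/N)\big]dt+dn.\tag{C6}$$
By (C5) the drift is $O(N^{-3/4})$ in $L^p$. Thus $\|w(t)-w(t-v)\|_p\le C(1+v)N^{-1/2}$ for all $v\ge0$.

We recover $m$ from $w$ with the Paley–Wiener theorem [14]. It states that if $g\in L^1(\mathbb R_+)$ and its Laplace transform obeys $1+\tilde g(z)\ne0$ for ${\rm Re}\,z\ge0$, then $(1+\tilde g)(1-\tilde\rho)=1$ for some $\rho\in L^1(\mathbb R_+)$.

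Here $1+\tilde g(z)=[z+1-\tilde\mu(z)]/z$. This equals $b$ at $z=0$. Elsewhere in the closed right half-plane it is nonzero, because $|z+1|>1\ge|\tilde\mu(z)|$. Since $\tilde g$ is entire and vanishes at infinity in ${\rm Re}\,z\ge-1$, the theorem also applies to $e^{cv}g(v)$ for small $c$. So $\int e^{cv}|\rho(v)|\,dv<\infty$, and
$$m(t)-\frac{w(t)}b=\int_0^\infty\rho(v)\,[w(t)-w(t-v)]\,dv.$$
It follows that $\bar m(t)$, and $m(t-v)$ for bounded $v$, equal $w(t)/b$ up to $O(N^{-1/2})$ in every $L^p$.

Define $X_\theta^N=N^{1/4}w(\theta\Delta\sqrt N)/b$ and $Y_\theta^N=N^{-1/4}M_{\lfloor\theta\sqrt N\rfloor}$. By (C2), (C5) and (C6), their drifts are those of (4), up to errors that vanish in $L^2$.

Their martingale parts have vanishing jumps and no common jumps, and their brackets tend to $2\gamma\theta/b$ and $\theta$. By the martingale central limit theorem [15, Thm. 7.1.4], they converge to independent Brownian motions with these variances. The bounds (C5) give tightness and uniform integrability. Every limit point therefore solves (4), whose coefficients are locally Lipschitz.

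Without quenching, the same argument gives a stationary solution of
$$dX=-\tfrac\gamma3X^3d\theta+\sqrt{2\gamma/b}\,dW.$$
Its unique invariant density is proportional to $e^{-bx^4/12}$. This identifies the law of $X_0$ and proves Theorem 2(i), with convergence of all moments.

### 3. The late stage

Constants are now independent of $\Delta$ unless written $C_\Delta$. For $k\ge\sqrt N$, define $x_k\in[-1,1]$ by
$$\varphi_k(x_k)=M_k/N,\qquad\varphi_k(z)=z-(1-k/N)\tanh z.$$
In particular $x_N=M_N/N$. We have $\varphi_k'\ge k/N$, $|\varphi_k''|\le2\sqrt{\varphi_k'}$, and
$$\varphi_{k+1}(x_{k+1})-\varphi_{k+1}(x_k)=(\sigma_{k+1}-\tanh x_k)/N .$$
Put $\delta_k=x_{k+1}-x_k$ and $e(\cdot)=m(\cdot)-x_k$. By (C2), the conditional mean of $\sigma_{k+1}-\tanh x_k$ is $e(t_{k+1})/(1-u)$. Expanding the inverse of $\varphi_{k+1}$ to first order leaves a remainder at most $CN^{1/2}k^{-5/2}\le Ck^{-3/2}$. Thus
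$$|\delta_k|\le\frac2k,\qquad\big|\mathbb E[\delta_k|\text{past}]\big|\le\frac{|e(t_{k+1})|}{k(1-u)}+Ck^{-3/2}.\tag{C7}$$

We use the Lyapunov–Krasovskii functional
$$\mathcal E(t)=e(t)^2+\int_0^\tau\Big[g(v)+\frac u2\Big(1-\frac v\tau\Big)\Big]e(t-v)^2dv .$$
Between quenches, the drift of $e$ is $-e+(1-u)(\tanh\bar m-\tanh x_k)+O(1/N)$. From $2|e\bar e|\le e^2+\overline{e^2}$ and (C3),
$$\frac d{dt}\mathbb E\,\mathcal E\le-\frac u2\,\mathbb E\Big[e^2+\frac1\tau\int_0^\tau e(t-v)^2dv\Big]+\frac CN\le-cu\,\mathbb E\,\mathcal E+\frac CN .$$
At a quench, the shift of $x_k$ changes $\mathcal E$ by $-2\delta_kL+O(\delta_k^2)$, where $L$ is determined by the past and $|L|\le C\sqrt{\mathcal E}$. The increase of $u$ multiplies $\mathcal E$ by at most $1+1/k$.

Put $z_k=k\,\mathbb E\,\mathcal E(t_{k+1}^-)$ and $\omega_k=1-e^{-c\Delta k/N}$. We use both bounds in (C7) for $k\le N/2$, and only the first for $k>N/2$. This gives
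$$z_{k+1}\le(1-\omega_k)\Big[\Big(1+\frac Ck\Big)z_k+\frac Ck+C\,\mathbf 1_{\{k>N/2\}}\Big]+C\omega_k .$$
Let $\theta_0=C_0(1+\Delta^{-1/2})$ and $k_0=\lfloor\theta_0\sqrt N\rfloor$. If $C_0$ and $N$ are large, then $C/k\le\omega_k/2$ for all $k\ge k_0$. Hence $z_k\le z_{k_0}+C$ for $k_0\le k\le N/2$, and $z_k\le z_{k_0}+C_\Delta$ afterwards.

We sum the martingale parts of the $\delta_l$ in quadrature, and their conditional means by (C7). For $k_0\le k\le N/2$ the result is
$$\big\|M_N/N-m(t_{k+1})\big\|_2\le\sqrt{1+z_{k_0}}\,\Big(\frac C{\sqrt k}+C_\Delta\frac{\ln N}{\sqrt N}\Big).\tag{C8}$$
Finally, $|m-x_k|\le|\varphi_k(m)-M_k/N|/u$. So C.2 implies
$$\limsup_Nz_{k_0}\le\frac C{\theta_0}\,\mathbb E\big(Y_{\theta_0}-\theta_0X_{\theta_0}-\tfrac13X_{\theta_0}^3\big)^2.\tag{C9}$$

### 4. Uniformity in $\Delta$

We show that the right side of (C9) is bounded independently of $\Delta$.

Let $S$ now be the running maximum of $\|X_\theta\|_p$, with $p$ even. On a bounded interval, $\|Y_\theta\|_p\le C(1+S)$, and Itô's formula gives
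$$\frac d{d\theta}\mathbb EX_\theta^p\le\gamma\Big[C(1+S)^p-\frac p3\|X_\theta\|_p^{p+2}\Big].$$
So $S$ cannot increase beyond a level independent of $\gamma$. All moments of $X$ and $Y$ are thus bounded on bounded intervals, uniformly in $\Delta$. This settles the case $\Delta\ge1$, where $\theta_0\le2C_0$.

For $\Delta\le1$ we have $\gamma\theta_0^2\le C$. Put $A(\theta)=\sup_{s\le\theta}\|X_s-X_0\|_6$, so that
$$\|Y_\theta-\theta X_\theta\|_6\le C\sqrt\theta+2\theta A(\theta).$$
Let $\Xi=X_0+\sqrt{2\gamma/b}\,W$. Because the cube is increasing,
$$\frac d{d\theta}|X-\Xi|\le\gamma|Y-\theta X|+\tfrac\gamma3|\Xi|^3.$$
For $\theta\le\theta_0$ this gives $A(\theta)\le C\Delta^{1/4}+2\gamma\int_0^\theta sA(s)\,ds$. Hence
$$A(\theta_0)\le C\Delta^{1/4},\tag{C10}$$
and (C9) is bounded in this case too.

From (C8) we now obtain, for $\theta\ge\theta_0$,
$$\limsup_N\big\|N^{-3/4}M_N-N^{1/4}m(\theta\Delta\sqrt N)\big\|_2\le C\theta^{-1/2}.$$
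Applying this at two values of $\theta$ shows that $X_\theta$ is Cauchy in $L^2$, with
$$\|X_\infty-X_\theta\|_2\le C\theta^{-1/2}\qquad(\theta\ge\theta_0).\tag{C11}$$
These two bounds and part (i) prove Theorem 2(ii).

### 5. Loss of canonicity

Since $B$ is independent of $X_0$ and $W$, Eq. (4) gives $\mathbb E[X_\theta B_\theta]=O(\theta^{3/2})$. Therefore, as $\theta\to0$,
$$\mathbb EY_\theta^2=\theta+\theta^2\,b^{-1/2}\,\mathbb E(X^{\rm can})^2+o(\theta^2).$$
By (2), the limit under $P^{\rm can}$ is the case $b=1$. If $a>0$ and $\theta$ is small, $N^{-1/4}M_{\lfloor\theta\sqrt N\rfloor}$ thus has different limit laws under $P^{\rm PQ}$ and $P^{\rm can}$. This proves Theorem 2(iii). ∎

## Appendix D: Fast and slow quenching

### 1. Continuity and fast quenching

For fixed $\theta$, the solution of (4) is continuous in probability in $\gamma$, because the coefficients are locally Lipschitz. The moment bounds of C.4 make it continuous in $L^2$, and (C11) extends this to $X_\infty$.

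For $\Delta\le1$, (C10) and (C11) give $\|X_\infty-X_0\|_2\le C\Delta^{1/4}$. Since $\mathbb EX_0^2=b^{-1/2}\,\mathbb E(X^{\rm can})^2$, Theorem 3(i) follows.

### 2. Slow quenching

Let $\langle\cdot\rangle$ be the average with weight $e^{-bU}$, and let $x_*$ minimize $U$. Then $|x_*|\le\min\{(3|y|)^{1/3},|y|/\theta\}$. Integration by parts gives $\langle(x-x_*)U'\rangle=1/b$. Since $(x-x_*)U'\ge(x-x_*)^4/12$, we get
$$\langle(x-x_*)^4\rangle\le12,\qquad0<\partial_ym_b\le C,\qquad|\partial_\theta m_b|\le C(1+|y|).\tag{D1}$$
In particular, (6) has a unique solution.

We use Khasminskii's time discretization. Divide $[\delta,\Theta]$ into intervals of length $h$. On the interval starting at $\theta_j$, let $\tilde X$ solve the first equation of (4) with $(\theta,Y_\theta)$ frozen at $(\theta_j,Y_{\theta_j})$. Drive it by the same $W$, and start it from its invariant law, whose mean is $m_b(\theta_j,Y_{\theta_j})$.

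The frozen drift contracts distances at a rate of at least $\gamma\delta$. The conditional autocovariance of $\tilde X$ is therefore at most $Ce^{-\gamma\delta|\theta-\theta'|}$. With the moment bounds of C.4, the contraction also gives
$$\|X_\theta-\tilde X_\theta\|_2\le Ce^{-\gamma\delta(\theta-\theta_j)}+C\sqrt h/\delta.$$
Summing over the intervals and using (D1), we find for $\theta\le\Theta$
$$\Big\|\int_0^\theta\big[X_s-m_b(s,Y_s)\big]ds\Big\|_2\le C_\Theta\Big(\delta+\frac{\sqrt h}\delta+\frac1{\gamma\delta h}+\frac1{\sqrt{\gamma\delta h}}\Big).$$
Let $\gamma\to\infty$, then $h\to0$, then $\delta\to0$. Gronwall's inequality gives $Y_\theta\to\hat Y_\theta$ in $L^2$.

For $\Delta\ge1$ and $\theta\ge1$, integrating (C11) gives $\|Y_\theta/\theta-X_\infty\|_2\le C\theta^{-1/2}$, uniformly in $\Delta$. So $\hat Y_\theta/\theta$ is Cauchy in $L^2$, and the limits in $\theta$ and $\Delta$ commute. This proves Theorem 3(ii).

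### 3. The response increases with the delay

Fix $y>0$. Since $U$ is convex, each sublevel set $\{U\le E\}$ is an interval $[q-d,q+d]$, whose half-width $d$ increases with $E$. The equation $U(q+d)=U(q-d)$ reads
$$q\,(q^2+d^2+3\theta)=3y.$$
Thus $0<q\le y/\theta$, and $q$ decreases strictly with $E$. Writing $e^{-bU}=b\int e^{-bE}\mathbf 1_{\{U\le E\}}\,dE$, we obtain
$$m_b=\frac{\int q(E)\,d(E)\,e^{-bE}\,dE}{\int d(E)\,e^{-bE}\,dE}.$$
Taking the covariance with respect to this weight on $E$, we conclude that
$$\partial_bm_b=-{\rm Cov}\big(q(E),E\big)>0,\qquad m_b\le y/\theta .\tag{D2}$$

### 4. Strict comparison

For $b=1$, Eq. (6) is Eldan's stochastic localization [16], and we use its filtering representation [17]. Given the path of $\theta X^{\rm can}+B_\theta$, with $B$ independent of $X^{\rm can}$, the conditional density of $X^{\rm can}$ is proportional to $e^{-U}$. This process therefore solves (6) in law, and $\hat X_1$ has the law of $X^{\rm can}$.

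Since $m_b$ is odd in $y$, Tanaka's formula shows that $Z^b=|\hat Y|$ solves (6) with reflection at 0. Drive $Z^1$, $Z^b$ and $Z^{b'}$ by the same Brownian motion. When $Z^b>Z^{b'}$, the process $Z^b$ is not being reflected, so (D1) and (D2) give
$$d(Z^b-Z^{b'})_+\le C\,(Z^b-Z^{b'})_+\,d\theta.$$
Hence $Z^{b'}\ge Z^b$, and likewise $Z^b\ge Z^1$.

Almost surely $Z^1_\theta/\theta$ has a positive limit. So all three processes are positive after a finite random time, which we take larger than 1. From then on, (D2) gives $d(Z^{b'}/\theta)\le dB/\theta$. As $\int_1^\infty dB/\theta$ converges, $Z^{b'}/\theta$ is almost surely bounded.

By (D1), there is then a finite random $\Lambda$ with $\langle x^2\rangle\le\Lambda$ whenever $0\le y\le Z_\theta^{b'}$. Integration by parts gives $b\,{\rm Cov}(x,U')=1$ and $b\langle U'^2\rangle=\langle U''\rangle$. The Cauchy–Schwarz inequality therefore yields
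$$\partial_ym_b=b\,{\rm Var}(x)\ge\frac1{\langle U''\rangle}\ge\frac1{\theta+\Lambda}.$$
After the random time above, the gap $G=Z^{b'}-Z^b\ge0$ thus obeys
$$\frac{dG}{d\theta}=m_{b'}(\theta,Z^{b'})-m_b(\theta,Z^b)>m_b(\theta,Z^{b'})-m_b(\theta,Z^b)\ge\frac G{\theta+\Lambda}.$$
So $G/(\theta+\Lambda)$ is nonnegative and strictly increasing. Its limit $|\hat X_{b'}|-|\hat X_b|$ is positive, which proves Theorem 3(iii). The last assertion of the theorem follows from the intermediate value theorem. ∎
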